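\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\spn}[1]{\|#1\|}
\newcommand{\union}[1]{\langle#1\rangle}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\subset}{\subseteq}

\title[A dynamical interpretation of persistence]{A Dynamical Interpretation of the Persistence of Combinatorial Morse Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

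\begin{document}

\begin{abstract}
We show that every persistence module of combinatorial Morse decompositions is the persistence module of the chain recurrent sets of classical dynamical systems on the same polytopes. For multivector fields these systems are explicit flows with the same connections and Conley indices, and the zig-zag module is the levelset persistence of a bifurcation diagram. We also ask whether a semiflow can dispense with the spurious Morse sets. This is always possible for planar complexes, may fail in $\RR^3$, and is undecidable in general.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify the persistence of combinatorial Morse decompositions with an invariant of classical dynamics. A Morse decomposition in the sense of Conley \cite{Co} confines the recurrence of a dynamical system to finitely many disjoint, compact invariant sets. Dey, Juda, Kapela, Kubica, Lipi\'nski and Mrozek \cite{DJ} study its counterpart for multivalued maps on finite topological spaces, including those generated by the vector fields of Forman \cite{Fo} and by multivector fields \cite{Mr,LKMW}. To a sequence of such systems they attach a persistence module built from the homology of the Morse sets.

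Their geometric interpretation \cite[Theorem 6.5]{DJ} states that, for simplicial complexes linked by simplicial maps, the same persistence diagram is obtained from the {\em solids} of the Morse sets, that is, from unions of open simplices. No classical dynamics enters this statement. Solids are usually not compact and may touch one another, so they cannot be classical Morse sets, and the Euclidean topology has to be modified to keep them apart.

Ties with classical dynamics are known in other forms. A Forman vector field on a simplicial complex has the same Conley-Morse graph as a multivalued map on the polytope \cite{KMW,BKMW}. In the work closest to ours, Mrozek and Wanner \cite{MW} replace this map by a piecewise smooth semiflow and propose to treat multivector fields by subdividing them. These results concern Conley indices, whereas the module of \cite{DJ} measures the Morse sets themselves. The opposite passage, from a flow to a multivector field, is developed in \cite{MSTW,TW}. Persistence of Conley indices is studied on the combinatorial side in \cite{DMS,DLS}, and \cite{DLS} treats a zig-zag of multivector fields as a combinatorial model of a bifurcation.

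Here we associate with every multivector field on a finite $T_0$ space an ordinary differential equation whose flow preserves the polytope. The equation is quadratic in the standard realization and may be chosen $C^\infty$ in any realization. The Morse sets of the flow are subpolyhedra with the homotopy types, connections and Conley indices of the combinatorial ones, and the solids turn out to be their unstable sets (Theorem~\ref{thm:flow}). Our main result, Theorem~\ref{thm:bif}, states that the zig-zag module of any sequence of multivector fields, linked by any continuous maps, is the levelset persistence of the bifurcation diagram of a continuous family of such flows. Theorem~\ref{thm:general} covers all combinatorial dynamical systems: the solids in \cite[Theorem 6.5]{DJ} can always be replaced by the chain recurrent sets of continuous self-maps of the polytopes, taken with their usual topology.

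Like the combinatorial systems of \cite{DJ}, our flows have rest points in every multivector. They reproduce combinatorial cycles by chain recurrence and have no periodic orbits. In this respect the semiflow of \cite{MW}, which has no invariant set inside the tile of an arrow, is finer. One would like at least to remove the Morse sets which \cite{DJ} discards as spurious. Theorem~\ref{thm:remove} gives a necessary and sufficient condition for semiflows with continuous exit times. The condition always holds in the plane. In general the removal is impossible even for arbitrary semiflows, and no algorithm tells when it is possible (Theorem~\ref{thm:negative}).

Section~\ref{sec:prelim} collects the background. Section~\ref{sec:flows} constructs the flows and Section~\ref{sec:pers} applies them to persistence. Section~\ref{sec:spurious} deals with spurious Morse sets. Section~\ref{sec:ex} illustrates the construction and shows the limits of Theorem~\ref{thm:general}.

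\section{Preliminaries}
\label{sec:prelim}

This section fixes the notation and lists the facts on which the proofs rely. Homology $H$ is singular, with coefficients in a field. References to \cite{DJ} follow the numbering of its arXiv version.

\subsection{Finite topological spaces and their polytopes}
A finite $T_0$ space $X$ is a poset in which $\sigma\preceq\tau$ means $\sigma\in\cl\tau$. Closed sets are lower sets and continuous maps are order preserving. A set $A\subset X$ is {\em convex} if $\sigma\preceq\rho\preceq\tau$ and $\sigma,\tau\in A$ imply $\rho\in A$. Its {\em mouth} $\mo A:=\cl A\setminus A$ is then closed.

The chains of $X$ form a simplicial complex $N(X)$. We realize it in some $\RR^d$ with vertices $b_\sigma$ and denote the polytope by $|X|$. In the {\em standard realization} the $b_\sigma$ are the unit vectors of $\RR^X$. A point $x\in|X|$ has barycentric coordinates $x_\sigma$, and $\supp x:=\{\sigma\mid x_\sigma>0\}$ is a chain. Put $\pi(x):=\max\supp x$ and, for $A\subset X$,
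\[
 |A|:=\pi^{-1}(A),\qquad \spn{A}:=\{x\mid \supp x\subset A\},\qquad m_A(x):=\sum_{\sigma\in A}x_\sigma .
\]
We call $|A|$ the {\em solid} and $\spn A$ the {\em spine} of $A$. The set $A$ is closed if and only if $|A|$ is, and then $|A|=\spn A$. By McCord's theorem \cite{McC}, $\pi:\spn A\to A$ is a weak homotopy equivalence. A continuous map $f:X\to X'$ induces $\hat f:|X|\to|X'|$, $\hat f(x):=\sum x_\sigma b_{f(\sigma)}$.

If $X$ is a geometric simplicial complex ordered by the face relation, we may take the barycenters for $b_\sigma$. Then $|X|$ is the original polytope and $|A|$ is the union of the open simplices in $A$, as in \cite{DJ}. The same holds up to homeomorphism for regular CW complexes.

\subsection{Combinatorial dynamics}
\label{ssec:comb}
A {\em combinatorial dynamical system} is a multivalued map $F:X\multimap X$. A Morse decomposition $\cM$ of $F$ is defined in \cite[Section 4.2]{DJ}. For general $F$ we use only that $\cM$ is a partially ordered family of disjoint, non-empty subsets of $X$, and we assume $\cM\neq\emptyset$. We write $\union\cM$ for the topological sum of the subspaces $M\in\cM$. This is the disconnecting topology of \cite{DJ}.

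A {\em Morse diagram} is a directed graph with a triple $(X_i,F_i,\cM_i)$ at each vertex $i$ and, on each arrow $i\to j$, a continuous map $X_i\to X_j$ which sends every Morse set into a Morse set. Its {\em persistence module} consists of the spaces $H\union{\cM_i}$ and the induced maps. All sequences and zig-zags of \cite{DJ} are of this form.

A {\em multivector field} $\cV$ is a partition of $X$ into non-empty convex sets, called {\em multivectors}. We write $[\sigma]$ for the multivector containing $\sigma$. The field generates the system $F_\cV(\sigma):=\cl\sigma\cup[\sigma]$, whose minimal Morse decomposition $\cM(\cV)$ consists of the strongly connected components of the digraph of $F_\cV$ \cite[Theorem 4.1]{DJ}. The order is generated by putting $M\geq M'$ whenever $\cl M\cap M'\neq\emptyset$. The components are convex unions of multivectors and cover $X$. Thus $\cM(\cV)$ is itself a multivector field, and $\cM(\cM(\cV))=\cM(\cV)$. A continuous map which sends multivectors into multivectors preserves walks, so it sends Morse sets into Morse sets.

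For a continuous $f:X\to X'$ and a field $\cV'$ on $X'$, the non-empty preimages of multivectors form a field $f^*\cV'$. Given fields $\cV_1,\dots,\cV_n$ on $X_1,\dots,X_n$ and continuous maps $f_i:X_i\to X_{i+1}$, let $\cU_i$ consist of the non-empty intersections of members of $\cV_i$ with members of $f_i^*\cV_{i+1}$. The identities and the maps $f_i$ induce the zig-zag module of \cite[Section 5.3]{DJ},
\begin{equation}
\label{eq:zigzag}
 H\union{\cM(\cV_1)}\leftarrow H\union{\cM(\cU_1)}\rightarrow H\union{\cM(\cV_2)}\leftarrow\dots\rightarrow H\union{\cM(\cV_n)} .
\end{equation}

\subsection{Classical dynamics}
Consider a flow, a semiflow or a continuous map on a compact metric space. A {\em Morse decomposition} is a finite, partially ordered family of disjoint, non-empty, compact invariant sets such that every full orbit either lies in one of them, or has its $\alpha$-limit set in some $S$ and its $\omega$-limit set in some $S'<S$. A closed neighborhood of a Morse set which meets no other Morse set isolates it.

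For a map $g$, an $\varepsilon$-{\em chain} is a sequence $x_0,\dots,x_k$, $k\geq1$, with $d(g(x_i),x_{i+1})<\varepsilon$. For a flow, $g$ is replaced at each step by the time-$t$ map for some $t\geq1$. The {\em chain components} are the classes of points joined to one another by $\varepsilon$-chains for all $\varepsilon>0$. Their union is the {\em chain recurrent set}. We use the following standard facts for flows and maps \cite{Co,Ak}. A chain component is compact, is mapped onto itself, and is {\em chain transitive}: any two of its points are joined by $\varepsilon$-chains inside it. If there are finitely many chain components, they form the finest Morse decomposition. For a flow, each chain component lies in one Morse set. Moreover, the {\em unstable sets} $\{x\mid\alpha(x)\subset S\}$ of the Morse sets partition the space, and their union over a lower set is closed.

The homotopy Conley index is the pointed homotopy type of $N/N^-$ for an index pair $(N,N^-)$, see \cite{Co,Ry}. As usual, $N/\emptyset$ is $N$ with a base point added.

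\section{Flows from multivector fields}
\label{sec:flows}

In this section we write down the differential equation of a multivector field $\cV$ on $X$ and determine its dynamics.

\subsection{The equation}
Fix bounded Lipschitz functions $w_\sigma:\RR^d\to[0,\infty)$, called {\em weights}, such that for $x\in|X|$ we have $w_\sigma(x)>0$ if and only if $x_\sigma>0$. Weights of class $C^\infty$ exist in every realization, because every closed set is the zero set of a non-negative smooth function, which we may cut off away from $|X|$. In the standard realization we also have the {\em standard weights}, equal to $x_\sigma$ on $|X|$.

Numbers $c_{\sigma\tau}\geq0$, given for $\sigma\prec\tau$, are {\em adapted} to $\cV$ if $c_{\sigma\tau}>0$ exactly when $[\sigma]\neq[\tau]$. We write $c(\cV)$ for the adapted coefficients with values in $\{0,1\}$. For adapted $c$, let $\varphi$ be the flow on $\RR^d$ of
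\begin{equation}
\label{eq:ode}
 \dot x=v_c(x):=\sum_{\sigma\prec\tau}c_{\sigma\tau}\,w_\sigma(x)\,w_\tau(x)\,(b_\sigma-b_\tau).
\end{equation}
With the standard weights this is a Lotka-Volterra system with a skew-symmetric matrix. When all multivectors are singletons, it is a variant of the classical vector field on a barycentric subdivision \cite{HT}. Flows on $N(X)$ with rest points only at the vertices were used by Nicolaescu \cite{Ni} to recover discrete Morse theory. Equation \eqref{eq:ode} modifies this idea by switching off the motion inside multivectors.

\begin{prop}
\label{prop:orbits}
Every open simplex of $N(X)$ is invariant under $\varphi$. A point $x\in|X|$ is a rest point if and only if $\supp x$ lies in one multivector. For every $x\in|X|$,
\[
 \alpha(x)\subset\spn{[\max\supp x]},\qquad \omega(x)\subset\spn{[\min\supp x]}.
\]
\end{prop}
\begin{proof}
Let $C$ be a chain. On the closed simplex $\spn C$ only the terms of \eqref{eq:ode} with $\sigma,\tau\in C$ survive. In particular, vertices are rest points. Let $C$ have at least two elements. The sum of these terms is a vector field tangent to the affine hull of $\spn C$. Since $w_\sigma$ is Lipschitz and vanishes on the facet opposite to $b_\sigma$, the solutions of this field satisfy $|\dot x_\sigma|\leq Lx_\sigma$ in $\spn C$, for a constant $L$. Hence a solution which starts in the open simplex does not reach the boundary in finite time, forward or backward. It therefore solves \eqref{eq:ode}, and invariance follows from uniqueness.

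If $D$ is an initial segment of $C$, then on $\spn C$ we have
\begin{equation}
\label{eq:mass}
 \dot m_D=\sum_{\sigma\in D,\ \tau\in C\setminus D}c_{\sigma\tau}w_\sigma w_\tau\geq0 .
\end{equation}
Now let $C=\supp x$. If $C$ lies in one multivector, then $v_c(x)=0$. Otherwise, by convexity, $D:=C\cap[\min C]$ and $D':=C\setminus[\max C]$ are non-empty proper initial segments of $C$, and for both of them all coefficients in \eqref{eq:mass} are positive. Thus $\dot m_D>0$ at all points of $\spn C$ with $0<m_D<1$, and likewise for $D'$. So $x$ is not a rest point. By compactness, along its orbit $m_D\to1$ as $t\to\infty$ and $m_{D'}\to0$ as $t\to-\infty$.
\end{proof}

From now on $\varphi$ denotes the restriction of the flow to $|X|$.

\subsection{Morse decompositions and Conley indices}

\begin{thm}
\label{thm:flow}
For any weights and any coefficients adapted to $\cV$, the flow $\varphi$ has the following properties.
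\begin{itemize}
\item[(i)] The spines $\spn M$, $M\in\cM(\cV)$, form a Morse decomposition with the order of $\cM(\cV)$. For $M\neq M'$ there is an orbit from $\spn M$ to $\spn{M'}$ if and only if $\cl M\cap M'\neq\emptyset$.
\item[(ii)] The unstable set of $\spn M$ is the solid $|M|$.
\item[(iii)] If all multivectors are connected, the spines $\spn M$ are the chain components. If $\cV=\cM(\cV)$, connected or not, the union of the spines is the chain recurrent set.
\item[(iv)] If $A$ is a convex union of multivectors, then $\spn A$ is an isolated invariant set with homotopy Conley index $|\cl A|/|\mo A|$.
\end{itemize}
\end{thm}
\begin{proof}
The spines are disjoint, compact and invariant. Let $x\in|X|$ have $\max\supp x\in M$ and $\min\supp x\in M'$. By Proposition~\ref{prop:orbits}, $\alpha(x)\subset\spn M$ and $\omega(x)\subset\spn{M'}$. This gives (ii). If $M=M'$, then $x\in\spn M$ by convexity. Otherwise $\cl M\cap M'\neq\emptyset$ and $M>M'$. Conversely, if $\sigma\prec\tau$ lie in different multivectors, the open edge between $b_\tau$ and $b_\sigma$ is an orbit from $b_\tau$ to $b_\sigma$. This proves (i).

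By (i), every chain component lies in a spine. If $\cV=\cM(\cV)$, the spines consist of rest points, and the second claim of (iii) follows. If a multivector $V$ is connected, then $\spn V$ is a connected set of rest points, so it lies in one chain component. Each step of $F_\cV$ between different multivectors is realized by an orbit along an edge. Hence, when all multivectors are connected, the sets $\spn V$ with $V\subset M$ lie in a common chain component $Z$. Every point of $\spn M$ has both limit sets in $Z$, so it belongs to $Z$. Thus $Z=\spn M$.

To prove (iv), put $l:=m_{\mo A}$, $u:=m_{X\setminus\cl A}$ and
\[
 N:=\{x\in|X|\mid l(x)\leq\tfrac13,\ u(x)\leq\tfrac13\},\qquad N^-:=\{x\in N\mid l(x)=\tfrac13\}.
\]
The support of $x\in N$ meets $A$. As $\mo A$ and $\cl A$ are closed, the support splits into three consecutive parts, lying in $\mo A$, $A$ and $X\setminus\cl A$. Write $x=x^l+x^A+x^u$ for the corresponding splitting of $\sum x_\sigma b_\sigma$. The coefficients between $A$ and its complement are positive. So \eqref{eq:mass} shows that along the orbit of $x$ the function $l$ is zero or strictly increasing, and $u$ is zero or strictly decreasing. If $l(x)>0$, then $m_A=0$ on $\omega(x)$, and if $u(x)>0$, then $m_A=0$ on $\alpha(x)$. Consequently, $N$ isolates $\spn A$ and $(N,N^-)$ is an index pair.

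The homotopy $x\mapsto x^l+(1+su/m_A)x^A+(1-s)x^u$, $s\in[0,1]$, deformation retracts this pair onto its intersection with $|\cl A|$. The quotient of the smaller pair is the one-point compactification of $\{x\in|\cl A|\mid l(x)<1/3\}$. The map $x\mapsto 3x^l+\frac{1-3l}{1-l}x^A$ takes this set homeomorphically onto $\{x\in|\cl A|\mid l(x)<1\}=|\cl A|\setminus|\mo A|$, whose one-point compactification is $|\cl A|/|\mo A|$.
\end{proof}

Property (ii) cannot be achieved for any larger class of decompositions.

\begin{prop}
Let $\cM$ be a family of disjoint, non-empty subsets of $X$. The solids of its members are the unstable sets of a Morse decomposition of some flow on $|X|$ if and only if $\cM=\cM(\cV)$ for a multivector field $\cV$.
\end{prop}
\begin{proof}
One implication is Theorem~\ref{thm:flow}. Given such a flow, $\cM$ is a partition of $X$. It may be numbered so that every $|M_1\cup\dots\cup M_j|$, and hence every $M_1\cup\dots\cup M_j$, is closed. Each $M_j$ is a difference of closed sets, so $\cM$ is a multivector field. A step of $F_\cM$ never increases $j$. Therefore $\cM(\cM)=\cM$.
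\end{proof}

\section{A dynamical interpretation of persistence}
\label{sec:pers}

In this section we express persistence modules first by spines and then by chain recurrent sets.

\subsection{Spines and solids}
For a Morse decomposition $\cM$ put
\[
 R(\cM):=\bigcup_{M\in\cM}\spn M\subset|X| .
\]
The spines are disjoint and compact, so $R(\cM)$ with its Euclidean topology is their topological sum. The next proposition is a routine consequence of McCord's theorem and extends \cite[Propositions 6.3 and 6.6]{DJ}.

\begin{prop}
\label{prop:spines}
The persistence module of any Morse diagram is isomorphic to the modules which the maps $\hat f$ induce on the spaces $H(R(\cM_i))$ and on the spaces $H(\coprod_{M\in\cM_i}|M|)$.
\end{prop}
\begin{proof}
We have $\supp\hat f(x)=f(\supp x)$, and so $\pi\circ\hat f=f\circ\pi$. Hence $\hat f$ sends spines into spines and solids into solids, and the maps
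\[
 \union\cM\xleftarrow{\ \pi\ }R(\cM)\hookrightarrow\coprod_{M\in\cM}|M|
\]
commute with all arrows of the diagram. The first is a weak homotopy equivalence. For $x\in|M|$ let $r(x):=m_M(x)^{-1}\sum_{\sigma\in M}x_\sigma b_\sigma$. The map $\pi$ is constant on the segment from $x$ to $r(x)$. Thus $|M|$ deformation retracts onto $\spn M$.
\end{proof}

For a simplicial map $f$, both $\hat f$ and the affine extension of $f$ send the open simplex $\sigma$ into the open simplex $f(\sigma)$. They are therefore linearly homotopic within solids, so Proposition~\ref{prop:spines} contains \cite[Theorem 6.5]{DJ}.

\subsection{Zig-zags of multivector fields as bifurcation diagrams}
To pass from one polytope to another we need the naturality of \eqref{eq:ode}.

\begin{prop}
\label{prop:semiconj}
Let $f:X\to X'$ be continuous and let $\cV'$ be a multivector field on $X'$. With the standard weights, $\hat f$ maps solutions of $v_{c(f^*\cV')}$ in $|X|$ to solutions of $v_{c(\cV')}$.
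\end{prop}
\begin{proof}
Extend $\hat f$ linearly to $\RR^X$. Let $x\in|X|$ and $y:=\hat f(x)$, so that $y_\rho=\sum_{f(\sigma)=\rho}x_\sigma$. For $\sigma,\tau$ in the chain $\supp x$, the relation $f(\sigma)\prec f(\tau)$ holds if and only if $\sigma\prec\tau$ and $f(\sigma)\neq f(\tau)$. In that case $c(f^*\cV')_{\sigma\tau}=c(\cV')_{f(\sigma)f(\tau)}$. Grouping the terms of \eqref{eq:ode} by the pair $(f(\sigma),f(\tau))$ gives $\hat f(v_{c(f^*\cV')}(x))=v_{c(\cV')}(y)$.
\end{proof}

Let $X_i$, $\cV_i$, $f_i$ and $\cU_i$ be as in \eqref{eq:zigzag}. Let $E$ be the mapping telescope, obtained from the cylinders $|X_i|\times[i,i+1]$, $i<n$, and from $|X_n|\times\{n\}$ by gluing $(x,i+1)$ to $(\hat f_i(x),i+1)$. Let $p:E\to[1,n]$ be the projection. Its fiber over $\lambda$ is $|X_i|$, where $i=\lfloor\lambda\rfloor$. A {\em family of flows} is a continuous flow on $E$ which preserves the fibers. Its {\em bifurcation diagram} $\Gamma\subset E$ is the union of the chain recurrent sets of the individual fibers. Writing $\Gamma_J:=\Gamma\cap p^{-1}(J)$, we have the levelset zig-zag module \cite{CSM}
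\begin{equation}
\label{eq:levelset}
 H(\Gamma_{[1,\frac32]})\leftarrow H(\Gamma_{\frac32})\rightarrow H(\Gamma_{[\frac32,\frac52]})\leftarrow\dots\rightarrow H(\Gamma_{[n-\frac12,n]}),
\end{equation}
in which all maps are induced by inclusions.

\begin{thm}
\label{thm:bif}
For arbitrary multivector fields $\cV_i$ and continuous maps $f_i$ there is a family of flows, each of the form \eqref{eq:ode}, such that
\begin{itemize}
\item[(i)] the chain recurrent set is $R(\cM(\cV_i))$ for $\lambda=i$ and $R(\cM(\cU_i))$ for $i<\lambda<i+1$;
\item[(ii)] the bifurcation diagram is compact and its module \eqref{eq:levelset} is isomorphic to the combinatorial module \eqref{eq:zigzag}.
\end{itemize}
If all $X_i$ equal $X$ and all $f_i$ are identities, then for any realization $|X|\subset\RR^d$ the family may be generated by a vector field of class $C^\infty$ in $(x,\lambda)\in\RR^d\times[1,n]$.
\end{thm}
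\begin{proof}
Put $\cA_i:=\cM(\cV_i)$ and $\cB_i:=\cM(\cU_i)$, viewed as multivector fields. On $|X_i|\times\{i+s\}$, $0\leq s\leq1$, take \eqref{eq:ode} with the standard weights and the coefficients
\begin{equation}
\label{eq:path}
 (1-s)\,c(\cA_i)+s\,c(f_i^*\cA_{i+1})+s(1-s)\,c(\cB_i).
\end{equation}
On $|X_n|$ take $c(\cA_n)$. By Section~\ref{ssec:comb}, $\cB_i$ refines both $\cA_i$ and $f_i^*\cA_{i+1}$. Hence \eqref{eq:path} is adapted to $\cA_i$ for $s=0$, to $\cB_i$ for $0<s<1$, and to $f_i^*\cA_{i+1}$ for $s=1$. We get a continuous flow on each cylinder. By Proposition~\ref{prop:semiconj} these flows descend to a continuous flow on $E$. Theorem~\ref{thm:flow}(iii) gives (i).

By (i), $\Gamma_{[i,i+1]}$ is the double mapping cylinder of
\[
 R(\cA_i)\hookleftarrow R(\cB_i)\xrightarrow{\ \hat f_i\ }R(\cA_{i+1}).
\]
So $\Gamma$ is compact. Sliding along the cylinders deformation retracts $\Gamma_{[i-\frac12,i+\frac12]}$ onto $\Gamma_i=R(\cA_i)$. The retractions turn the two inclusions of $\Gamma_{i+\frac12}=R(\cB_i)$ into the two displayed maps. Now (ii) follows from Proposition~\ref{prop:spines}.

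If the $f_i$ are identities, Proposition~\ref{prop:semiconj} is not needed, and we may use one set of smooth weights throughout. In \eqref{eq:path} we then replace $s$ by $\eta(s)$, where $\eta$ is a smooth increasing homeomorphism of $[0,1]$ whose derivatives all vanish at $0$ and $1$.
\end{proof}

When the multivectors of all $\cV_i$ and $\cU_i$ are connected, the same proof works with the coefficients $(1-s)c(\cV_i)+s\,c(f_i^*\cV_{i+1})$, which are adapted to $\cU_i$ for $0<s<1$. In that case the comparison diagram of \cite{DJ} records the bifurcations along the straight segment between two vector fields.

\subsection{Arbitrary combinatorial dynamical systems}
The Morse sets of a general system need not cover the space, and we realize them by maps. Transitive maps on Peano continua go back to Agronsky and Ceder \cite{AC}. We need the following variant.

\begin{lem}
\label{lem:peano}
Let $R$ be a compact connected polyhedron and $q\in R$. There is a null-homotopic, chain transitive map $g:R\to R$ with $g(q)=q$.
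\end{lem}
\begin{proof}
We may assume that $R$ is not a point. Let $I:=[0,1]$. By the Hahn-Mazurkiewicz theorem there is a continuous surjection $\gamma_0:I\to R$. After collapsing its intervals of constancy, it is constant on no interval. For each rational interval $J$ choose two distinct points of $\gamma_0(J)$. By Baire's theorem, some continuous $\xi:R\to\RR$ separates each of these pairs. Normalize it so that $\xi(R)=I$. Let $\delta_n$ be the least length of $\xi\gamma_0(J)$ over intervals $J\subset I$ of length $4^{-n}$. Then $\delta_n>0$ and $\delta_n\to0$. Put $r_n:=\delta_{n+1}/2$.

Define $z:I\to I$ by
\[
 z(s):=\operatorname{dist}(W(s),2\ZZ),\qquad W(s):=a+\sum_{n\geq0}2\cdot4^{-n}\cos(2\pi s/t_n).
\]
Choose the periods $t_n\leq r_n$ successively, so small that the sum of the terms preceding the $n$th oscillates by at most $\frac23 4^{-n}$ on intervals of length $t_n$. On such an interval the $n$th term oscillates by $4\cdot4^{-n}$ and the later terms by at most $\frac43 4^{-n}$. So $W$ oscillates there by at least $2\cdot4^{-n}$. Consequently, $\len J\geq r_n$ implies $\len z(J)\geq4^{-n}$. Choose $a$ so that $\gamma_0z\xi(q)=q$. Then $\gamma:=\gamma_0z$ is onto, and $g:=\gamma\xi$ fixes $q$ and factors through $I$.

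Let $k:=\xi\gamma$. For a non-degenerate interval $J$ take the least $n$ with $\len J\geq r_n$. If $n=0$, then $k(J)=I$. Otherwise $\len k(J)\geq\delta_n=2r_{n-1}>2\len J$. Hence $k^m(J)=I$ for some $m$, and $g^m(\gamma(J))=\gamma(k^m(J))=R$. Given $x\in R$ and $\varepsilon>0$, choose $J\ni\xi(x)$ so that $\gamma(J)$ is within $\varepsilon$ of $g(x)$. One jump into $\gamma(J)$, followed by an orbit, leads from $x$ to any point of $R$.
\end{proof}

\begin{thm}
\label{thm:general}
Let $\cM$ be a Morse decomposition of an arbitrary combinatorial dynamical system on $X$.
\begin{itemize}
\item[(i)] There is a continuous map $g:|X|\to|X|$ whose chain components are the connected components of $R(\cM)$.
\item[(ii)] There is a flow on a compact polyhedron containing $R(\cM)$ for which the spines form a Morse decomposition, with an orbit from $\spn M$ to a different spine $\spn{M'}$ if and only if $M>M'$.
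\end{itemize}
In particular, the persistence module of every Morse diagram is isomorphic to the module which the maps $\hat f$ induce on the chain recurrent sets of continuous self-maps of the polytopes $|X_i|$.
\end{thm}
\begin{proof}
For (i), send the components of $|X|$ which miss $R(\cM)$ to a point of $R(\cM)$, and treat the others separately. We may thus assume that $|X|$ is connected. Let $Y_1=R_1$ be a component of $R(\cM)$. Given $Y_{j-1}$, take a shortest edge path $e_j:[0,1]\to|X|$ in $N(X)$ from the union of the unused components of $R(\cM)$ to $Y_{j-1}$. Let $R_j$ be the component containing $e_j(0)$ and put $Y_j:=Y_{j-1}\cup e_j([0,1])\cup R_j$. By minimality, $e_j$ is an arc whose interior misses $Y_{j-1}$ and $R(\cM)$. We end with a connected subcomplex $Y_m\supseteq R(\cM)$.

Define $g$ on each $R_j$ by Lemma~\ref{lem:peano}, with $q=e_j(0)$ if $j>1$. Put $g(e_j(s)):=e_j(2s)$ for $s\leq1/2$. For $s\geq1/2$ let $g(e_j(s))$ run along a path in $Y_{j-1}$ from $e_j(1)$ to $g(e_j(1))$. By induction, $g:Y_j\to Y_j$ is null-homotopic. Indeed, by the homotopy extension property it is homotopic to a map which is constant on $Y_{j-1}$ and on $R_j$, and such a map factors through an arc. Hence $g$ extends to a map $|X|\to Y_m$.

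Let $Z$ be a chain component. Then $Z=g(Z)\subset Y_m$. Take the least $j$ with $Z\subset Y_j$ and suppose that $Z\not\subset R_j$, so that $j>1$. Every point of $Y_j\setminus R_j$ eventually enters $Y_{j-1}$, so $Z$ meets $Y_{j-1}$. The map $g$ sends the neighborhood $Y_{j-1}\cup e_j([1/2,1])$ of $Y_{j-1}$ in $Y_j$ into $Y_{j-1}$. Thus, for small $\varepsilon$, an $\varepsilon$-chain in $Y_j$ which starts in $Y_{j-1}$ stays within $\varepsilon$ of $Y_{j-1}$. As $Z$ is chain transitive, $Z\subset Y_{j-1}$, a contradiction. So every chain component lies in some $R_j$. Since each $R_j$ is chain transitive, (i) follows.

For (ii), reorder the set $X':=\bigcup\cM$. Keep the order inside each Morse set, and for $\sigma\in M'$, $\tau\in M$ with $M\neq M'$ put $\sigma\prec\tau$ exactly when $M'<M$. Then $\cM$ is a multivector field on $X'$ equal to its own minimal Morse decomposition. The spines are the same simplicial complexes as before, and $\cl M$ meets $M'$ exactly when $M\geq M'$. Theorem~\ref{thm:flow}(i) gives the required flow on $|X'|$.

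The last statement follows from (i) and Proposition~\ref{prop:spines}.
\end{proof}

The maps $\hat f$ send chain components into chain components, which is the classical form of the hypothesis of \cite[Theorem 5.2]{DJ}. We do not claim that they are semiconjugacies. Part (i) keeps the phase space, but it splits disconnected Morse sets and ignores the connections. Part (ii) keeps the Morse sets and their order, but changes the phase space. Section~\ref{ssec:limits} shows that for general systems one cannot have both.

\section{Spurious Morse sets}
\label{sec:spurious}

Following \cite[Section 7.2]{DJ}, call $M\in\cM(\cV)$ {\em spurious} if it is a single multivector and $H(\cl M,\mo M)=0$. In this section we ask whether a semiflow on $|X|$ can realize the remaining Morse sets alone.

\subsection{A criterion for removal}
A strong deformation retraction $h_s$, $s\in[0,1]$, is {\em free} if $h_s\circ h_t=h_{\max(s,t)}$. The notion is due to Isbell \cite{Is}. Gorelov \cite[Theorem 1]{Go} proved that a compact polyhedron collapses to a subpolyhedron if and only if it has a piecewise linear free deformation retraction onto it.

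An {\em exit system} on a compact metric pair $(P,Q)$ is a semiflow $\theta$ on $P$ which fixes the points of $Q$, together with a continuous $T:P\to[0,\infty]$ such that $T^{-1}(0)=Q$ and $T(\theta_tx)=\max(T(x)-t,0)$.

\begin{lem}
\label{lem:free}
The pair $(P,Q)$ has an exit system with finite $T$ if and only if $P$ freely deformation retracts onto $Q$.
\end{lem}
\begin{proof}
If $T\leq a<\infty$, then $h_s(x):=\theta_{\max(0,\,T(x)-a(1-s))}(x)$ is a free deformation retraction.

Conversely, let $h$ be free and call $P_x:=\{h_s(x)\mid s\in[0,1]\}$ the track of $x$. We measure tracks by a Whitney function. Choose a dense sequence $(q_k)$ in $P$ and put
\[
 T(x):=\sum_k2^{-k}\Bigl(\max_{y\in P_x}d(q_k,y)-\min_{y\in P_x}d(q_k,y)\Bigr).
\]
Then $T$ is finite, continuous and vanishes exactly on $Q$, and $P_y\subsetneq P_x$ implies $T(y)<T(x)$. The track of $h_s(x)$ is $\{h_r(x)\mid r\geq s\}$. So $T$ maps $P_x$ onto $[0,T(x)]$.

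This map is injective. Indeed, if $s<t$ and $T(h_sx)=T(h_tx)$, the two points have the same track. Then $h_s(x)=h_r(x)$ for some $r\geq t$, and applying $h_t$ gives $h_t(x)=h_r(x)=h_s(x)$. Let $\theta_t(x)$ be the point of $P_x$ at which $T$ equals $\max(T(x)-t,0)$. The map $\theta$ has a closed graph, so it is continuous. It is a semiflow because $P_y\subset P_x$ for $y\in P_x$.
\end{proof}

We say that a semiflow $\psi$ on $|X|$ has {\em continuous exits} if, for every $M\in\cM(\cV)$, the exit time $T_M(x):=\inf\{t\geq0\mid\psi_t(x)\notin|M|\}$ is a continuous map $|\cl M|\to[0,\infty]$, and $\psi_{T_M(x)}(x)\in|\mo M|$ whenever it is finite.

\begin{thm}
\label{thm:remove}
For a subfamily $\cS\subset\cM(\cV)$ the following are equivalent.
\begin{itemize}
\item[(i)] For each $M\in\cS$, $|\cl M|$ freely deformation retracts onto $|\mo M|$.
\item[(ii)] There is a semiflow on $|X|$ with continuous exits such that $T_M$ is finite for each $M\in\cS$.
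\end{itemize}
In this case the semiflow may be chosen so that the spines $\spn M$, $M\notin\cS$, form a Morse decomposition, with the order inherited from $\cM(\cV)$ and with Conley indices $|\cl M|/|\mo M|$.
\end{thm}
\begin{proof}
Assume (ii). Stopping the semiflow at time $T_M$ gives an exit system on $(|\cl M|,|\mo M|)$, and Lemma~\ref{lem:free} yields (i).

Assume (i). We choose an exit system $(\theta,T_M)$ on each pair $(|\cl M|,|\mo M|)$. For $M\in\cS$ we use Lemma~\ref{lem:free}. For $M\notin\cS$ let $l:=m_{\mo M}$ and $T_M:=-\log l$. A point of $|\cl M|$ with $0<l<1$ splits, according to its support, as $(1-l)y+ly'$ with $y\in\spn M$ and $y'\in|\mo M|$. Let $\theta_t$ keep $y,y'$ and replace $l$ by $\min(1,e^tl)$. The other points are fixed.

Number the Morse sets along a linear extension of their order and put $Y_j:=|M_1\cup\dots\cup M_j|$. These sets are closed, $Y_j=Y_{j-1}\cup|\cl M_j|$, and $Y_{j-1}\cap|\cl M_j|=|\mo M_j|$. Given a semiflow $\psi$ on $Y_{j-1}$, extend it to $x\in|\cl M_j|$, with $T:=T_{M_j}(x)$, by
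\[
 \psi_t(x):=\begin{cases}\theta_t(x)& \text{if } t\leq T,\\ \psi_{t-T}(\theta_T(x))&\text{if } t\geq T.\end{cases}
\]
The definitions are continuous on closed sets and agree on the overlaps. By induction we get a semiflow satisfying (ii).

Along a full orbit the Morse set whose solid is being visited can only decrease. So it equals some $M$ near $t=-\infty$ and some $M'\leq M$ near $t=\infty$. On the final part $T_{M'}=\infty$, so $M'\notin\cS$ and this part lies in $\spn{M'}$. As $t\to-\infty$ we have $T_M\to\infty$, so $M\notin\cS$ and the $\alpha$-limit set lies in $\spn M$. If $M=M'$, then $T_M=\infty$ on the whole orbit, which therefore lies in $\spn M$. Thus we have a Morse decomposition.

Finally, let $M=M_j\notin\cS$, and let $T'(x)\in[0,\infty]$ be the time at which $x\in|X|$ reaches $Y_j$. On $|\cl M_i|$, $i>j$, it is the sum of $T_{M_i}$ and the value of $T'$ at the exit point. So $T'$ is continuous, by induction on $i$. Put $r(x):=\psi_{T'(x)}(x)$ where $T'(x)\leq 1$. Let $B$ and $B^-$ be the subsets of $|\cl M|$ on which $l\leq1/2$ and $l=1/2$, respectively. The set $r^{-1}(B)$ is a compact neighborhood of $\spn M$ which meets no other Morse set, and $(r^{-1}(B),r^{-1}(B^-))$ is an index pair. It deformation retracts along $\psi$ onto $(B,B^-)$. As in Theorem~\ref{thm:flow}(iv), $B/B^-$ is homeomorphic to $|\cl M|/|\mo M|$.
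\end{proof}

\subsection{Planar complexes and obstructions}
We now drop all conditions on exit times, homotopy types and indices. Call $\cV$ {\em reducible} if some semiflow on $|X|$ has a Morse decomposition $\{S_M\}$, indexed by the non-spurious $M\in\cM(\cV)$, in which $S_M$ lies in the solid of the smallest open set containing $M$.

\begin{thm}
\label{thm:negative}
\leavevmode
\begin{itemize}
\item[(i)] For every multivector field on a simplicial complex in $\RR^2$, the family of all spurious Morse sets satisfies the conditions of Theorem~\ref{thm:remove}. In particular, the field is reducible.
\item[(ii)] There is a multivector field on a contractible two-dimensional complex in $\RR^3$ which is not reducible.
\item[(iii)] No algorithm decides whether a multivector field on a five-dimensional simplicial complex is reducible.
\end{itemize}
\end{thm}
\begin{proof}
For (i) it suffices to show that a planar complex $L$ collapses to every subcomplex $L'$ with $H(L,L')=0$. By induction we only need one free face in $L\setminus L'\neq\emptyset$. Suppose that $L\setminus L'$ contains triangles. Their coherently oriented sum is not a relative cycle, so some edge outside $L'$ lies in exactly one of them. This edge is free. Suppose next that there are no triangles. By the Euler characteristic, $L\setminus L'$ has as many edges as vertices, and none of these vertices is isolated since $H_0(L,L')=0$. If they all had degree at least two, every edge of $L\setminus L'$ would have both ends outside $L'$, again contradicting $H_0(L,L')=0$. So some vertex is free.

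For (ii) and (iii), let $K$ be an acyclic complex other than a point, let $v$ be a vertex, and consider the field
\[
 \cV_K:=\{\{v\},\,K\setminus\{v\}\}.
\]
Both multivectors are Morse sets and only the second is spurious. The full orbits of a semiflow $\psi$ fill the set $\bigcap_t\psi_t(|K|)$. By compactness, $\cV_K$ is reducible if and only if, for some semiflow and some $t$, the set $\psi_t(|K|)$ lies in the open star of $v$. This forces $|K|$ to be contractible. It does happen when $|K|$ is homeomorphic to a ball, which we may contract linearly towards $v$.

For (ii), let $K$ triangulate Bing's house with two rooms \cite[Chapter 1]{Ma}. This is a contractible polyhedron in $\RR^3$ in which the link of every point is a circle, a theta graph or the complete graph on four vertices. Each of these graphs is a union of cycles. Taking cones over the cycles and using compactness, we find finitely many embedded discs $D_k\subset|K|$ and compact sets $C_k\subset D_k\setminus\partial D_k$ which cover $|K|$.

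Let $\psi$ be any semiflow on $|K|$. For all small $t>0$ we have $\psi_s(\partial D_k)\cap C_k=\emptyset$ for all $k$ and all $s\leq t$. Suppose that $\psi_t$ is not onto. Its image is closed, so it misses a point $q$ interior to a triangle, say $q\in C_k$. By invariance of domain, $D_k$ is a neighborhood of $q$. By excision, the inclusion $(D_k,\partial D_k)\to(|K|,|K|\setminus\{q\})$ is non-zero on $H_2$. But $\psi$ deforms it, through maps of pairs, into $|K|\setminus\{q\}$, a contradiction. So $\psi_t$ is onto for small $t$, hence for all $t$, and $\cV_K$ is not reducible.

For (iii) we use S.~P.~Novikov's theorem (\cite[Section 10]{VKF}, see also \cite{CL}). It provides a computable sequence $\Sigma_n$ of closed combinatorial $5$-manifolds with the integral homology of $S^5$, each either a PL sphere or not simply connected, such that no algorithm decides which case occurs. Let $K_n$ be $\Sigma_n$ with one open $5$-simplex removed. It is acyclic and has the fundamental group of $\Sigma_n$. In the first case $|K_n|$ is a ball \cite[Corollary 3.13]{RS}, and in the second it is not contractible. Hence $\cV_{K_n}$ is reducible exactly in the first case.
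\end{proof}

\section{Examples}
\label{sec:ex}

The first example below shows the flow of a small multivector field. The second concerns systems which do not come from multivector fields.

\subsection{Two triangles}
Take the field of \cite[Section 3.5]{DJ} on the triangles $PQR$ and $QRS$, with multivectors
\[
 \{P,PR\},\ \{R,QR\},\ \{Q,PQ\},\ \{PQR\},\ \{S,RS,QS,QRS\}.
\]
The flow \eqref{eq:ode} has three chain components. One is the boundary of $PQR$, made of three arcs of rest points joined cyclically by three orbits. Another is the repelling barycenter of $PQR$. The third is the quadrilateral with vertices $b_S$, $b_{RS}$, $b_{QRS}$, $b_{QS}$, the spine of a spurious Morse set. The semiflow of Theorem~\ref{thm:remove} removes it by pushing $QRS$ onto the edge $QR$ in finite time.

\subsection{Two systems on an edge}
\label{ssec:limits}
Let $K=\{A,B,AB\}$. For a continuous map or a semiflow on the interval $|K|$, the union $S$ of all full orbits is a decreasing intersection of continua, so it is connected.

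The system $F(A)=\{B\}$, $F(B)=F(AB)=\{A\}$ has the single Morse set $\{A,B\}$, which is disconnected. A classical Morse decomposition with one member consists of $S$. Hence the splitting of Morse sets in Theorem~\ref{thm:general}(i) cannot be avoided.

The system $F(\sigma)=\{\sigma\}$ has three Morse sets and no connections between them. A classical Morse decomposition without connecting orbits partitions $S$ into compact sets, so it has one member. Hence the connections cannot be preserved in Theorem~\ref{thm:general}(i) either, even when all Morse sets are connected.

\end{document}
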